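\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mpp}{\mathcal{M}_{++}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ds}{\delta_S}
\newcommand{\dt}{\delta_\tau}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Diag}{Diag}

\title{Positive definite matrices and the four-point property\\ of the S-divergence}
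\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square root of the S-divergence is a metric on positive definite matrices; in other words, any three such matrices can be placed isometrically in the Euclidean plane. We prove that any \emph{four} can be placed isometrically in $\R^3$. The number four is optimal, and the theorem holds in every unital $C^*$-algebra with a faithful tracial state. It follows from a stronger statement about contractions: Hua--Bellman matrices of order four are positive semidefinite for every nonnegative exponent. The proof is variational, and its main step shows that extremal configurations are commutative. As consequences, we obtain (a) Ptolemy's inequality for the S-divergence metric; (b) the same optimal four-point property for the quantum Jensen--Shannon divergence and for all symmetric cones; and (c) the exact set of exponents $\beta$ for which $[\det(X_i+X_j)^{-\beta}]$ is positive semidefinite for any five real positive definite matrices.
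\end{abstract}

\section{Introduction}
A distance on Hermitian positive definite (HPD) matrices is most convenient when it behaves like a Euclidean one, for then Gram matrices, kernels, and the inequalities of elementary geometry are all available. One of the most widely used candidates comes from the \emph{S-Divergence}
\begin{equation}\label{eq.sdiv}
  \ds^2(X,Y) := \log\det\left(\frac{X+Y}{2}\right)-\frac12\log\det(XY).
\end{equation}
Sra~\cite{sra16} proved that $\ds$ is a metric, which amounts to saying that every three HPD matrices are the vertices of a Euclidean triangle. He also found, numerically, five $2\times2$ matrices that fit isometrically in no Hilbert space.

We settle the case in between: \emph{every four HPD matrices are the vertices of a Euclidean tetrahedron} (Theorem~\ref{thm.main}). Thus $\ds$ obeys every inequality among four points that holds in Euclidean space, and not only the triangle inequality. The result needs no hypothesis on the matrices, and it remains true in infinite dimensions.

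\subsection{Background and notation}
The cone of $n\times n$ HPD matrices is denoted by $\pd_n$. Throughout, $\M$ is a von Neumann algebra with unit $I$ and a faithful normal tracial state $\tau$. We write $\|X\|$ for the operator norm, $\|X\|_2:=\tau(X^*X)^{1/2}$, $\Mpp$ for the positive invertible elements, and $\B:=\{A\in\M:\|A\|<1\}$. For $X,Y\in\Mpp$ put
\begin{equation}\label{eq.dt}
  \dt^2(X,Y) := \tau\log\left(\frac{X+Y}{2}\right)-\half\tau\log X-\half\tau\log Y .
\end{equation}
If $\M=\C^{n\times n}$ and $\tau=\frac1n\tr$, then $\ds^2=n\dt^2$. A unital $C^*$-algebra with a faithful tracial state embeds in such an $\M$, with the trace preserved, through its GNS representation. So positive results for $\M$ cover these algebras too.

\begin{definition}\label{def.euc}
A real symmetric function $\psi(x,y)$ with $\psi(x,x)=0$ is \emph{$m$-Euclidean} if
\[
  \sum\nolimits_{i,j}c_ic_j\psi(x_i,x_j)\le0
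\]
for any $m$ points $x_i$ and any real $c_i$ with $\sum_ic_i=0$.
\end{definition}

By Schoenberg's theorems~\cite[Ch.~3]{berg}, this holds if and only if for any $m$ points there are $v_i\in\R^{m-1}$ with $\|v_i-v_j\|^2=\psi(x_i,x_j)$. It is also equivalent to positive semidefiniteness of the $m\times m$ matrices $[e^{-\beta\psi(x_i,x_j)}]$ for all $\beta>0$. In this language the main theorem of~\cite{sra16} says that $\ds^2$ is $3$-Euclidean.

That theorem has been extended in several directions. To our knowledge, the extensions that are valid in all dimensions concern three points. Our work relates to them as follows.
\begin{itemize}
\item Zhang~\cite{zhang26} proved that $\dt$ is a metric in every unital $C^*$-algebra with a faithful tracial state. We obtain four points in the same generality. The proofs in~\cite{sra16,zhang26} compare a triple with its rearranged spectra; ours uses neither that comparison nor the metric property itself.
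\item Virosztek~\cite{vir21} deduced from~\cite{sra16} that the quantum Jensen--Shannon divergence is $3$-Euclidean. Sra~\cite{sra21} and Zhang~\cite{zhang26} did the same for larger classes of Jensen divergences, and Zhang showed that the quantum Jensen--Shannon metric does not embed in a Hilbert space. Theorem~\ref{thm.jensen} raises three to four and shows that five fails. (On the special set of $2\times2$ density matrices there is a full embedding, due to Carlen, Lieb and Seiringer; see~\cite{vir21}.)
\item For $n\times n$ strict contractions, the \emph{Hua--Bellman matrices} $[\det(I-A_i^*A_j)^{-\beta}]$ of all orders are positive semidefinite exactly when $\beta\in\{0,1,\dots,n-1\}\cup(n-1,\infty)$; see~\cite{srahua}. For arbitrary $\beta\ge0$, Sra~\cite{srahua} proved semidefiniteness in order three after taking absolute values of the entries. We prove it in order four and without absolute values (Corollary~\ref{cor.hua}).
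\item Vuong and Osaka~\cite{vuong} recently proved a result of a similar flavor for the different kernel $\tau((X^{1/2}YX^{1/2})^r)$, $\half\le r<1$. For that kernel the optimal order is three.
\end{itemize}

\noindent\textbf{Other contributions.}
We show that the tetrahedron spanned by four distinct points is flat only if it is a rectangle (Corollary~\ref{cor.flat}). We give a dimension-free range of exponents for which $[\det(X_i+X_j)^{-\beta}]_{i,j=1}^m$ is semidefinite; for real matrices and $m\le5$ this range is exact (Theorem~\ref{thm.beta}). Finally, we extend the main theorem to all symmetric cones, including the exceptional one (Theorem~\ref{thm.cone}).

\section{The S-Divergence and the unit ball}
It is easier to work with contractions than with positive elements. For $A,B\in\B$ define
\begin{align*}
  k(A,B)&:=-\tau\log(I-A^*B)=\sum\nolimits_{p\ge1}\tfrac1p\,\tau\bigl((A^*B)^p\bigr),\\
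  \rho(A,B)&:=k(A,A)+k(B,B)-2\re k(A,B).
\end{align*}
Clearly $k(B,A)=\overline{k(A,B)}$, $k(0,B)=0$, and $k(A,A)\ge\|A\|_2^2$. With $D_A:=(I-A^*A)^{1/2}$ and $E_A:=(I-AA^*)^{1/2}$, the M\"obius map that sends $A$ to $0$ is (see~\cite{harris})
\begin{equation}\label{eq.mob}
  \phi_A(B):=E_A^{-1}(B-A)(I-A^*B)^{-1}D_A=-A+E_AB(I-A^*B)^{-1}D_A .
\end{equation}
The two expressions agree because $B-A=E_A^2B-A(I-A^*B)$ and $AD_A=E_AA$. The following properties are standard; we include the short proofs.

\begin{proposition}\label{prop.basic}
Let $A,B,C\in\B$ and $X,Y\in\Mpp$. Then,
\begin{enumerate}
\item[(i)] $\phi_A(B)\in\B$, and $k(\phi_A(B),\phi_A(C))=k(B,C)-k(B,A)-k(A,C)+k(A,A)$;
\item[(ii)] $\rho(A,B)=k(\phi_A(B),\phi_A(B))\ge0$, with equality only if $A=B$;
\item[(iii)] $\rho(A,B)+\rho(A,C)-\rho(B,C)=2\re k(\phi_A(B),\phi_A(C))$;
\item[(iv)] if $A=(X-I)(X+I)^{-1}$ and $B=(Y-I)(Y+I)^{-1}$, then $\rho(A,B)=2\dt^2(X,Y)$.
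\end{enumerate}
\end{proposition}
\begin{proof}
Expanding both sides verifies Hua's identity
\[
  (I-B^*A)D_A^{-2}(I-A^*C)-(B-A)^*E_A^{-2}(C-A)=I-B^*C .
\]
Together with~\eqref{eq.mob} it gives
\begin{equation}\label{eq.hua}
  I-\phi_A(B)^*\phi_A(C)=D_A(I-B^*A)^{-1}(I-B^*C)(I-A^*C)^{-1}D_A .
\end{equation}
For $B=C$ the right side is positive and invertible, so $\phi_A(B)\in\B$. Along a $C^1$ path $S_t$ whose spectra avoid $(-\infty,0]$ we have $\frac{d}{dt}\tau\log S_t=\tau(S_t^{-1}S_t')$. Since $\tau$ is a trace, the last expression is additive over products of invertible paths. Apply this to~\eqref{eq.hua} with $tA,tB,tC$ in place of $A,B,C$, and integrate over $0\le t\le1$. This proves (i), from which (ii) and (iii) follow. For (iv), apply the same argument to
\begin{equation}\label{eq.cayley}
  I-AB=\left(\tfrac{I+X}{2}\right)^{-1}\left(\tfrac{X+Y}{2}\right)\left(\tfrac{I+Y}{2}\right)^{-1},
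\end{equation}
along the segments that join $I$ to $X$ and to $Y$. It gives $k(A,B)=\tau\log\frac{I+X}2+\tau\log\frac{I+Y}2-\tau\log\frac{X+Y}2$, and hence (iv).
\end{proof}

The kernel $k$ is unbounded, but only its real part is large, and only from above.

\begin{lemma}\label{lem.brown}
For $A,B\in\B$ we have $-\re k(A,B)\le\|B\|_2$ and $|\im k(A,B)|\le\frac\pi2\|B\|_2$.
\end{lemma}
\begin{proof}
Every $T\in\M$ has a \emph{Brown measure} $\mu$. This is a probability measure on the spectrum of $T$ such that $\tau(T^p)=\int z^p\,d\mu$ for all $p\ge1$ and $\int|z|^2d\mu\le\|T\|_2^2$; see~\cite{brown,hs}. (For a matrix, $\mu$ is the eigenvalue distribution and the inequality is Schur's.) Take $T=A^*B$. Then $-k(A,B)=\int\log(1-z)\,d\mu$ and $\int|z|\,d\mu\le\|B\|_2$. Now use $\log|1-z|\le|z|$ and $|\arg(1-z)|\le\arcsin|z|\le\frac\pi2|z|$.
\end{proof}

\section{The four-point property}
This section proves our main theorem.

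\begin{theorem}\label{thm.main}
The function $\dt^2$ is $4$-Euclidean on $\Mpp$. That is, for any $X_0,\dots,X_3\in\Mpp$ there are $v_0,\dots,v_3\in\R^3$ such that $\|v_i-v_j\|=\dt(X_i,X_j)$ for all $i,j$. In particular, every four points of $(\pd_n,\ds)$ embed isometrically in $\R^3$.
\end{theorem}

We shall derive it from a version with complex coefficients.

\begin{theorem}\label{thm.ball}
Let $\bA=(A_0,\dots,A_3)\in\B^4$, and let $c\in\C^4$ satisfy $\sum_jc_j=0$. Then,
\[
  G_c(\bA):=\sum\nolimits_{i,j=0}^3\bar c_ic_j\,k(A_i,A_j)\ge0 .
\]
\end{theorem}

The plan is to minimize $G_c$. For generic $c$ we show that minimizing sequences cannot escape to the boundary (\S\ref{sec.lower}), and that the only critical configurations are those in which all four points coincide (\S\ref{sec.crit}). The number four enters both steps, for different reasons.

From now on $\sum_jc_j=0$ and $\sum_j|c_j|=1$. The quantity $G_c$ is real, and by Prop.~\ref{prop.basic}(i) it does not change when one map $\phi_A$ is applied to all four points. Set
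\[
  \kappa(c):=\min_{\emptyset\ne\sigma\subsetneq\{0,1,2,3\}}\Bigl|\sum\nolimits_{j\in\sigma}c_j\Bigr|^2,\qquad
  \eta(\bA):=\max_{i,j}\|\phi_{A_i}(A_j)\|_2\le1 .
\]

\subsection{A lower bound}\label{sec.lower}
We start from the classical fact that a metric on four points is a nonnegative combination of cut metrics~\cite{deza}.

\begin{lemma}\label{lem.cut}
If $d$ is a pseudometric on $\{0,1,2,3\}$, then $-\half\sum_{i,j}\bar c_ic_jd_{ij}\ge\kappa(c)\max_{i,j}d_{ij}$.
\end{lemma}
\begin{proof}
Let $s_1=d_{01}+d_{23}$, $s_2=d_{02}+d_{13}$, $s_3=d_{03}+d_{12}$, and label the points so that $s_3$ is the largest. Define nonnegative weights by
\begin{align*}
  \lambda_{\{0,j\}}&=\half(s_3-s_j)\quad(j=1,2),\\
  \lambda_{\{i\}}&=\half(d_{i1}+d_{i2}-d_{12})\quad(i=0,3),\\
  \lambda_{\{i\}}&=\half(d_{i0}+d_{i3}-d_{03})\quad(i=1,2).
\end{align*}
One checks directly that $d_{ij}$ is the sum of $\lambda_\sigma$ over those of these six sets $\sigma$ that contain exactly one of $i,j$. Because $\sum_jc_j=0$, it follows that
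\[
  -\half\sum\nolimits_{i,j}\bar c_ic_jd_{ij}=\sum\nolimits_\sigma\lambda_\sigma\Bigl|\sum\nolimits_{j\in\sigma}c_j\Bigr|^2\ge\kappa(c)\sum\nolimits_\sigma\lambda_\sigma\ge\kappa(c)\max_{i,j}d_{ij}.\qedhere
\]
\end{proof}

Although $\rho$ is not a metric, it satisfies the triangle inequality up to an additive error. This suffices for the next bound.

\begin{lemma}\label{lem.coercive}
For every $\bA\in\B^4$,
\begin{equation}\label{eq.coercive}
  G_c(\bA)\ge\kappa(c)\max_{i,j}\rho(A_i,A_j)-3\eta(\bA).
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho_{ij}=\rho(A_i,A_j)$ and $\eta=\eta(\bA)$. Prop.~\ref{prop.basic}(iii) and Lemma~\ref{lem.brown} give $\rho_{ij}\le\rho_{il}+\rho_{lj}+2\eta$. Therefore $d_{ii}:=0$ and $d_{ij}:=\rho_{ij}+2\eta$ ($i\ne j$) define a pseudometric. By Lemma~\ref{lem.cut},
\[
  -\half\sum\nolimits_{i,j}\bar c_ic_j\rho_{ij}=-\half\sum\nolimits_{i,j}\bar c_ic_jd_{ij}-\eta\sum\nolimits_i|c_i|^2\ge\kappa(c)\max_{i,j}\rho_{ij}-\eta .
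\]
Next, $G_c(\bA)=\sum_{i,j}\bar c_ic_j\,k(\phi_{A_0}(A_i),\phi_{A_0}(A_j))$. By Prop.~\ref{prop.basic}(iii), the real parts of these kernel values contribute exactly $-\half\sum\bar c_ic_j\rho_{ij}$. By Lemma~\ref{lem.brown}, their imaginary parts contribute a term of modulus at most $\frac\pi2\eta$. Since $1+\frac\pi2<3$, we obtain~\eqref{eq.coercive}.
\end{proof}

In particular, $\gamma:=\inf_{\B^4}G_c$ lies in $[-3,0]$. Configurations that nearly attain $\gamma$ are nearly critical, in the following uniform sense.

\begin{lemma}\label{lem.grad}
Let $R_i(\bA):=\sum_jc_j\phi_{A_i}(A_j)$. For each $i$ and $0<\varepsilon\le\half$,
\[
  2\varepsilon|c_i|^2\|R_i(\bA)\|_2^2\le G_c(\bA)-\gamma+2\varepsilon^2 .
\]
\end{lemma}
\begin{proof}
Put $W_j=\phi_{A_i}(A_j)$, so that $W_i=0$ and $G_c(W_0,\dots,W_3)=G_c(\bA)$. Replace $W_i$ by $Z=-\varepsilon\bar c_iR_i$, which has norm at most $\varepsilon$. The value of $G_c$ changes by
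\[
  |c_i|^2k(Z,Z)+2\re\sum\nolimits_{j\ne i}\bar c_ic_j\,k(Z,W_j).
\]
The power series of $k$ gives $k(Z,Z)\le2\varepsilon^2$ and $|k(Z,W_j)-\tau(Z^*W_j)|\le\varepsilon^2$. So the change is at most $2\re\bigl(\bar c_i\tau(Z^*R_i)\bigr)+2\varepsilon^2=-2\varepsilon|c_i|^2\|R_i\|_2^2+2\varepsilon^2$. The new value is at least $\gamma$.
\end{proof}

\subsection{Critical configurations}\label{sec.crit}
The algebraic heart of the proof is the next lemma. It may be read as computing the diagonal of a quadrilateral in two ways, with noncommuting sides.

\begin{lemma}\label{lem.quad}
Let $S_0=I,S_1,S_2,S_3$ be invertible elements of a unital complex algebra, and let $c_0,\dots,c_3$ be nonzero scalars such that
\[
  \sum\nolimits_jc_jS_j=0=\sum\nolimits_jc_jS_j^{-1}.
\]
Then $S_1+S_1^{-1}$ commutes with $S_2$ and $S_3$.
\end{lemma}
\begin{proof}
The elements $P=c_0I+c_1S_1$ and $Q=c_0I+c_1S_1^{-1}$ satisfy
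\[
  PQ=QP=(c_0^2+c_1^2)I+c_0c_1(S_1+S_1^{-1}).
\]
By hypothesis, $P=-(c_2S_2+c_3S_3)$ and $Q=-(c_2S_2^{-1}+c_3S_3^{-1})$. Hence
\begin{align*}
  PQ&=(c_2^2+c_3^2)I+c_2c_3(S_2S_3^{-1}+S_3S_2^{-1}),\\
  QP&=(c_2^2+c_3^2)I+c_2c_3(S_3^{-1}S_2+S_2^{-1}S_3).
\end{align*}
These formulas show that $S_j^{-1}(PQ)S_j=QP=PQ$ for $j=2,3$.
\end{proof}

In infinite dimensions, the critical configurations that we meet may touch the boundary of $\B$. We therefore recall a theorem of Murray and von Neumann (see~\cite{ap}): the closed densely defined operators affiliated with $\M$ form a $*$-algebra that contains $\M$, and every injective element of $\M$ is invertible in it. Inverses in the rest of \S\ref{sec.crit} and in \S\ref{sec.proof} are taken in this algebra. For matrices they are the usual inverses.

Let $A_0,\dots,A_3\in\M$ have norm at most one, and suppose that each $I-A_j^*A_j$ is injective. Then each $I-A_i^*A_j$ is injective too, since $A_i^*A_j\xi=\xi$ forces $\|A_j\xi\|=\|\xi\|$ and so $(I-A_j^*A_j)\xi=0$. Consequently $I-A_jA_i^*$ is also invertible, and
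\begin{equation}\label{eq.inv}
\begin{split}
  (I-A_i^*A_j)^{-1}&=I+A_i^*A_j(I-A_i^*A_j)^{-1},\\
  (I-A_jA_i^*)^{-1}&=I+A_j(I-A_i^*A_j)^{-1}A_i^* .
\end{split}
\end{equation}

\begin{proposition}\label{prop.rigid}
Let $A_0=0,A_1,A_2,A_3$ be as above, and let all $c_j$ be nonzero. Suppose that
\begin{equation}\label{eq.crit}
  \sum\nolimits_jc_jA_j(I-A_i^*A_j)^{-1}=0\qquad\text{for }i=0,1,2,3.
\end{equation}
Then the set $\Jc:=\{j\ge1:c_0+c_j=0\}$ has at most two elements, and
\begin{enumerate}
\item[(i)] if $\Jc=\emptyset$, then $A_1=A_2=A_3=0$;
\item[(ii)] if $\Jc=\{j\}$, then $A_j=0$;
\item[(iii)] if $\Jc=\{j,l\}$ with $j\ne l$, then $A_j^*A_l=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that the products $T_{ij}:=A_i^*A_j$ commute with each other. For $i=0$, equation~\eqref{eq.crit} reads $\sum_jc_jA_j=0$. Fix $i\ge1$. By~\eqref{eq.inv}, \eqref{eq.crit} and $\sum_jc_j=0$, each of the two families
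\[
  S_j=I-A_i^*A_j\quad(0\le j\le3)\qquad\text{and}\qquad S_j=I-A_jA_i^*\quad(0\le j\le 3)
\]
satisfies the hypotheses of Lemma~\ref{lem.quad}. So in either family, $S_i+S_i^{-1}$ commutes with every $S_j$, and so does its inverse $S_i(I+S_i^2)^{-1}$. Now $0\le S_i\le I$, and $s\mapsto s/(1+s^2)$ is injective on $[0,1]$. Thus $S_i$ is a continuous function of $S_i(I+S_i^2)^{-1}$, and $S_i$ itself commutes with every $S_j$.

In terms of $F:=A_iA_i^*A_j-A_jA_i^*A_i$, the two commutation relations just proved are $A_i^*F=0$ and $FA_i^*=0$. They imply
\[
  \tau(F^*F)=\tau(A_j^*A_i\,A_i^*F)-\tau(A_iA_j^*\,FA_i^*)=0 .
\]
Hence $A_iA_i^*A_j=A_jA_i^*A_i$ for all $i,j$. Multiplying on the left by $A_l^*$, and also taking adjoints, we obtain
\begin{equation}\label{eq.T}
  T_{jl}T_{ii}=T_{ji}T_{il}=T_{ii}T_{jl}\qquad\text{for all }i,j,l .
\end{equation}
So $T_{11}$ and $T_{22}$ commute with all $T_{jl}$. Moreover, $T_{12}T_{21}=T_{11}T_{22}=T_{21}T_{12}$. Since $A_3$ is a linear combination of $A_1$ and $A_2$, all $T_{ij}$ lie in the commutative von Neumann algebra generated by $T_{11},T_{22},T_{12},T_{21}$. Identify this algebra with some $L^\infty(\Omega)$.

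At almost every point of $\Omega$, the values $t_{ij}$ of $T_{ij}$ satisfy $t_{0j}=0$, $t_{ji}=\bar t_{ij}$, $0\le t_{ii}<1$, and~\eqref{eq.T}. It follows that $t_{jl}=\bar z_jz_l$ for some numbers with $|z_j|<1$ and $z_0=0$. Indeed, take $z_l=t_{il}/\sqrt{t_{ii}}$ if some $t_{ii}$ is positive, and $z_l=0$ otherwise. Since $\sum_jc_j(I-T_{ij})^{-1}=0$ for each $i$, we get
\[
  0=\sum\nolimits_{i,j}\frac{\bar c_ic_j}{1-\bar z_iz_j}=\sum\nolimits_{p\ge0}\Bigl|\sum\nolimits_jc_jz_j^p\Bigr|^2 .
\]
Thus $\sum_jc_jq(z_j)=0$ for every polynomial $q$. Choosing $q$ by interpolation, we see that the $c_j$ sum to zero over the set $\{j:z_j=0\}$, which contains $0$. No single $c_j$ vanishes, so this set cannot have one or three elements. Therefore, at almost every point, either all $z_j$ vanish or $z_j=0$ for some $j\in\Jc$. This proves (i)--(iii). Finally, $\Jc=\{1,2,3\}$ would give $\sum_jc_j=-2c_0\ne0$.
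\end{proof}

\subsection{Proof of the main theorem}\label{sec.proof}
To take limits we use the tracial ultrapower $\M^\omega$ along a free ultrafilter $\omega$ on $\mathbb{N}$. It is the algebra of bounded sequences $(x_\nu)$ in $\M$, modulo those with $\lim_\omega\|x_\nu\|_2=0$. It is again a von Neumann algebra with a faithful normal tracial state, namely $\lim_\omega\tau$; see~\cite{ap}. If $\M$ is a matrix algebra, then $\M^\omega=\M$, and what follows is an ordinary compactness argument.

\begin{lemma}\label{lem.limit}
Let $(a_\nu),(b_\nu),(x_\nu),(u_\nu)$ be bounded sequences in $\M$ with classes $a,b,x,u\in\M^\omega$. Suppose that each $x_\nu$ is invertible in $\M$, that $u_\nu=a_\nu x_\nu^{-1}b_\nu$, and that $x$ is injective. Then $u=ax^{-1}b$.
\end{lemma}
\begin{proof}
Let $y_\nu=x_\nu^{-1}b_\nu$, $r_\nu=(I+y_\nu^*y_\nu)^{-1/2}$, and $w_\nu=y_\nu r_\nu$. The last two sequences consist of contractions, and their classes satisfy
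\[
  r^2+w^*w=I,\qquad xw=br,\qquad ur=aw .
\]
If $r\xi=0$, then $xw\xi=0$, so $w\xi=0$, and so $\xi=0$. Thus $r$ is injective, and $u=awr^{-1}=ax^{-1}b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ball}]
Since $G_c(\bA)$ is continuous in $c$, we may assume that $\kappa(c)>0$. We must show that $\gamma\ge0$. Choose configurations $\bA^{(\nu)}$ with $G_c(\bA^{(\nu)})\to\gamma$. By M\"obius invariance we may assume that $A_0^{(\nu)}=0$. Let $A_j$ and $W_{ij}$ be the classes in $\M^\omega$ of the sequences $A_j^{(\nu)}$ and $\phi_{A_i^{(\nu)}}(A_j^{(\nu)})$.

By Lemma~\ref{lem.coercive}, the numbers $k(A_j^{(\nu)},A_j^{(\nu)})=\rho(0,A_j^{(\nu)})$ are bounded by a constant $C$. Truncating the series for $k$ and passing to the limit gives
\[
  \sum\nolimits_{p=1}^N\tfrac1p\,\tau\bigl((A_j^*A_j)^p\bigr)\le C\qquad\text{for every }N .
\]
The projection $P$ onto the kernel of $I-A_j^*A_j$ satisfies $P\le(A_j^*A_j)^p$ for all $p$. As the harmonic series diverges, $\tau(P)=0$. Hence each $I-A_j^*A_j$ is injective. As noted before~\eqref{eq.inv}, the elements $I-A_i^*A_j$, $D_{A_i}$ and $E_{A_i}$ are then invertible. Lemma~\ref{lem.limit} and~\eqref{eq.mob} now give
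\begin{equation}\label{eq.W}
  W_{ij}=-A_i+E_{A_i}A_j(I-A_i^*A_j)^{-1}D_{A_i}.
\end{equation}

In Lemma~\ref{lem.grad}, let $\nu\to\infty$ and then $\varepsilon\to0$. This shows that $\sum_jc_jW_{ij}=0$ for each $i$. Inserting~\eqref{eq.W} and using $\sum_jc_j=0$, we obtain~\eqref{eq.crit}. Since $\kappa(c)>0$, Prop.~\ref{prop.rigid}(i), applied in $\M^\omega$, shows that all $A_j$ vanish. By~\eqref{eq.W} all $W_{ij}$ vanish as well, which means that $\lim_\omega\eta(\bA^{(\nu)})=0$. Using Lemma~\ref{lem.coercive} once more, we conclude that
\[
  \gamma=\lim\nolimits_\omega G_c(\bA^{(\nu)})\ge-3\lim\nolimits_\omega\eta(\bA^{(\nu)})=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $A_i=(X_i-I)(X_i+I)^{-1}$, and let $c$ be real with $\sum_ic_i=0$. By Prop.~\ref{prop.basic}(iv) and Theorem~\ref{thm.ball},
\begin{equation}\label{eq.link}
  \sum\nolimits_{i,j}c_ic_j\dt^2(X_i,X_j)=\half\sum\nolimits_{i,j}c_ic_j\rho(A_i,A_j)=-G_c(\bA)\le0 .\qedhere
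\end{equation}
\end{proof}

Every four-point inequality of Euclidean geometry now transfers to $\dt$. Here are the two best known.

\begin{corollary}[Ptolemy and quadrilateral inequalities]\label{cor.ptolemy}
For $X_0,\dots,X_3\in\Mpp$, the distances $\delta_{ij}=\dt(X_i,X_j)$ satisfy
\[
  \delta_{02}\delta_{13}\le\delta_{01}\delta_{23}+\delta_{03}\delta_{12},\qquad
  \delta_{02}^2+\delta_{13}^2\le\delta_{01}^2+\delta_{12}^2+\delta_{23}^2+\delta_{30}^2 .
\]
\end{corollary}

The proof also identifies the degenerate tetrahedra.

\begin{corollary}\label{cor.flat}
If $X_0,\dots,X_3$ are distinct, then the points $v_0,\dots,v_3$ of Theorem~\ref{thm.main} are either affinely independent or the vertices of a rectangle.
\end{corollary}
\begin{proof}
The $v_i$ are distinct by Prop.~\ref{prop.basic}. Suppose that $\sum_ic_iv_i=0$ for a real $c\ne0$ with zero sum. By~\eqref{eq.link}, $G_c(\bA)=0=\gamma$. At any minimizer, Lemma~\ref{lem.grad} gives $R_i=0$ whenever $c_i\ne0$. So Prop.~\ref{prop.rigid} applies to any minimizer with four nonzero weights, once we have moved $A_0$ to $0$.

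Suppose that some $c_i$ vanishes. Since the $v_i$ are distinct, the other three weights are nonzero. Discard the point of weight zero, and repeat one of the others, splitting its weight $a$ into $a/2\pm\sqrt{-1}$. After rescaling the weights, we have a minimizer with $\kappa>0$. By Prop.~\ref{prop.rigid}(i) its points coincide, a contradiction.

So all $c_i$ are nonzero, and distinctness leaves only case (iii) of Prop.~\ref{prop.rigid}, say with $\Jc=\{1,2\}$. Then $c$ is a multiple of $(1,-1,-1,1)$, so the $v_i$ form a parallelogram. Also $k(A_1,A_2)=0$, so by Prop.~\ref{prop.basic}(iii) its angle at $v_0$ is right.
\end{proof}

Rectangles do occur: the four matrices $\Diag(x,y)$ with $x,y\in\{1,2\}$ form a square.

\subsection{Kernel matrices and the failure at five points}
The entrywise exponential of a Hermitian matrix is positive semidefinite whenever the matrix is semidefinite on vectors with zero sum~\cite[Ch.~3]{berg}. So Theorem~\ref{thm.ball} has the following consequence, in which $\det(I-T)^{-\beta}$ stands for $\exp(-\beta\tr\log(I-T))$.

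\begin{corollary}\label{cor.hua}
For any four complex $n\times n$ strict contractions $A_i$ and every $\beta\ge0$, the Hua--Bellman matrix $[\det(I-A_i^*A_j)^{-\beta}]$ is positive semidefinite.
\end{corollary}

We now ask what survives for more points. For $X_1,\dots,X_m\in\pd_n$ let
\[
  H_\beta:=\bigl[\det(X_i+X_j)^{-\beta}\bigr]_{i,j=1}^m .
\]
When $m$ is unrestricted and the matrices are real, the admissible $\beta\ge0$ form the Gindikin--Wallach set $\{0,\half,\dots,\frac{n-1}2\}\cup(\frac{n-1}2,\infty)$; see~\cite{fk,sra16}. For fixed $m$, the theorem of FitzGerald and Horn~\cite{fh} on entrywise powers, applied to $H_{1/2}$, allows all $\beta\ge(m-2)/2$. We improve this bound, and our induction is modeled on theirs.

\begin{theorem}\label{thm.beta}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $m\le4$, then $H_\beta\ge0$ for all $\beta\ge0$.
\item[(ii)] If $m\ge5$, then $H_\beta\ge0$ for all $\beta\ge m-4$. If the $X_i$ are real, then $H_\beta\ge0$ for all $\beta\ge(m-4)/2$.
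\item[(iii)] If $0<\beta<\half$, there are five real matrices in $\pd_n$, arbitrarily close to $I$, for which $H_\beta$ is not positive semidefinite.
\end{enumerate}
Thus $\ds^2$ is $m$-Euclidean on $\pd_n$ if and only if $m\le4$. For $\beta>0$, the matrix $H_\beta$ is semidefinite for all choices of five real matrices if and only if $\beta\ge\half$.
\end{theorem}
\begin{proof}
The map $X\mapsto A=(X-I)(X+I)^{-1}$ is a bijection from $\pd_n$ onto the Hermitian strict contractions, and it matches real matrices with real matrices. By~\eqref{eq.cayley}, $H_\beta$ is diagonally congruent to $[\det(I-A_iA_j)^{-\beta}]$. So (i) follows from Corollary~\ref{cor.hua}.

(ii) Let $\beta_0=\half$ in the real case and $\beta_0=1$ in the complex case. Up to a constant, $\det(X+Y)^{-\beta_0}$ is the integral of $e^{-x^*Xx}e^{-x^*Yx}$ over $\R^n$ or $\C^n$ respectively, so it is a positive definite kernel. Hence so is $\det(I-AB)^{-\beta_0}$. Write
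\[
  q_t(A,B):=\det(I-tAB),\qquad q_t^{-\beta_0}=\sum\nolimits_{p\ge0}t^pK_p\qquad(0\le t\le1).
\]
Each $K_p(A,B)$ is a positive definite kernel, because it is a limit of $p$th divided differences at $0$, in both $x$ and $y$, of $\det(I-(xA)(yB))^{-\beta_0}$. Therefore $\partial_tq_t^{-\beta_0}$ is a positive definite kernel.

We show by induction on $m\ge4$ that $\beta\ge(m-4)\beta_0$ suffices; the case $m=4$ is (i). Let $m\ge5$. After a congruence we may assume that $X_m=I$, that is, $A_m=0$. Consider the identity
\[
  q_1^{-\beta}-1=\frac{\beta}{\beta_0}\int_0^1q_t^{-(\beta-\beta_0)}\,\partial_tq_t^{-\beta_0}\,dt .
\]
On the points $A_1,\dots,A_{m-1}$, the first factor of the integrand gives a semidefinite matrix, by the induction hypothesis applied to the $\sqrt t\,A_i$. By the Schur product theorem, the integral is semidefinite on these points. The matrix $[q_1(A_i,A_j)^{-\beta}-1]_{i,j=1}^m$ has zero last row and column, so it is semidefinite too. Adding the all-ones matrix completes the induction.

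(iii) It suffices to treat $n=2$, since we may take direct sums with an identity matrix. Consider the three reflections
\begin{equation}\label{eq.U}
  U_j=\begin{bmatrix}\cos\theta_j&\sin\theta_j\\ \sin\theta_j&-\cos\theta_j\end{bmatrix},\qquad\theta_j=\frac{2\pi j}3,\quad j=1,2,3 .
\end{equation}
They sum to zero, and $U_jU_l$ is a rotation by $\pm2\pi/3$ for $j\ne l$. For small $s>0$, take the contractions $\sqrt s\,I$, $-\sqrt s\,I$, $\sqrt{2s}\,U_1$, $\sqrt{2s}\,U_2$, $\sqrt{2s}\,U_3$, with weights $c=(3,3,-2,-2,-2)$. Then
\begin{align*}
  \sum\nolimits_{i,j}c_ic_j\det(I-A_iA_j)^{-\beta}
  &=18(1-s)^{-2\beta}+18(1+s)^{-2\beta}+12(1-2s)^{-2\beta}\\
  &\qquad+24(1+2s+4s^2)^{-\beta}-72(1-2s^2)^{-\beta}\\
  &=108\,\beta(2\beta-1)s^2+O(s^3),
\end{align*}
which is negative for small $s$. Since $H_\beta$ is diagonally congruent to $[e^{-\beta\ds^2(X_i,X_j)}]$, Schoenberg's theorem shows that $\ds^2$ is not $5$-Euclidean.
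\end{proof}

\begin{remark}
Every nonabelian $\M$ contains a possibly nonunital copy of $\C^{2\times2}$, on which $\tau$ is a positive multiple of $\tr$. So the number four in Theorem~\ref{thm.main} is optimal for each nonabelian $\M$.
\end{remark}

Theorem~\ref{thm.beta} leaves one interval undecided at five points.

\begin{center}
\begin{minipage}{.9\linewidth}
\textbf{Open problem.} Is $H_\beta$ positive semidefinite for any five \emph{complex} matrices in $\pd_n$ when $\half\le\beta<1$?
\end{minipage}
\end{center}

\section{Connections with other divergences and cones}
The four-point property passes to many relatives of the S-Divergence. Table~\ref{tab.summ} collects the results.

\begin{table}[ht]\small\centering
\begin{tabular}{l|l||l|l}
Setting & Earlier & This paper & Ref.\\ \hline
$\ds^2$ on $\pd_n$ & 3 points~\cite{sra16} & 4 points, optimal & Th.~\ref{thm.main}, \ref{thm.beta}\\
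$\dt^2$ on tracial algebras & 3 points~\cite{zhang26} & 4 points, optimal & Th.~\ref{thm.main}\\
Hua--Bellman, all $\beta\ge0$ & order 3, moduli~\cite{srahua} & order 4 & Cor.~\ref{cor.hua}\\
Quantum Jensen--Shannon & 3 points~\cite{vir21,zhang26} & 4 points, optimal & Th.~\ref{thm.jensen}\\
Power generators $f_\alpha$ & 3 points, $0\le\alpha\le2$~\cite{sra21} & 4 points iff $0\le\alpha\le2$ & Th.~\ref{thm.jensen}\\
Symmetric cones & & 4 points & Th.~\ref{thm.cone}
\end{tabular}
\caption{Numbers of points that always embed isometrically in Euclidean space.}\label{tab.summ}
\end{table}

\subsection{Jensen divergences}
For a $C^4$ function $f:(0,\infty)\to\R$, let
\[
  J_f(X,Y):=\half\tau f(X)+\half\tau f(Y)-\tau f\left(\tfrac{X+Y}2\right).
\]
For $\alpha\in\R$, let $f_\alpha$ be a function with $f_\alpha''(x)=x^{\alpha-2}$. Then $\alpha=0$ gives $\dt^2$, and $\alpha=1$ gives the quantum Jensen--Shannon divergence. The integral formula in part (i) below is the device used for the triangle inequality in~\cite{vir21,sra21,zhang26}.

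\begin{theorem}\label{thm.jensen}
\begin{enumerate}
\item[(i)] If $f'$ is operator monotone on $(0,\infty)$, then $J_f$ is $4$-Euclidean on $\Mpp$.
\item[(ii)] For $n\ge2$, $J_{f_\alpha}$ is $4$-Euclidean on $\pd_n$ if and only if $0\le\alpha\le2$.
\item[(iii)] For $n\ge2$, $J_f$ is $5$-Euclidean on $\pd_n$ only if $f$ is a polynomial of degree at most two.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By L\"owner's theorem~\cite[Ch.~V]{bhatia97}, $f''(x)=b+\int_{[0,\infty)}(x+t)^{-2}d\mu(t)$ for some $b\ge0$ and a positive measure $\mu$. Integrating twice from $x=1$, and noting that affine terms do not affect $J_f$, we get
\[
  J_f(X,Y)=\tfrac b8\|X-Y\|_2^2+\int_{[0,\infty)}\dt^2(X+tI,Y+tI)\,d\mu(t).
\]
The inequality in Definition~\ref{def.euc} is linear in $\psi$, so Theorem~\ref{thm.main} gives the claim.

For the negative assertions we may take $n=2$. If $J_f$ is $m$-Euclidean, then
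\[
  \Sigma:=\sum\nolimits_{i,j}c_ic_j\tr f\bigl(\tfrac{X_i+X_j}2\bigr)\ge0
\]
for any $m$ matrices and any real weights with zero sum. We test this with the reflections~\eqref{eq.U}.

(ii) For $0\le\alpha\le2$ the function $f_\alpha'$ is operator monotone, so (i) applies. Conversely, take $X_0=(1+ah^2)I$ and $X_j=I+hU_j$, with $c=(-3,1,1,1)$. Then
\[
  \Sigma=18f(1+ah^2)+\sum\nolimits_{\pm}\Bigl[3f(1\pm h)+6f\bigl(1\pm\tfrac h2\bigr)-18f\bigl(1+\tfrac{ah^2}2\pm\tfrac h2\bigr)\Bigr],
\]
and Taylor expansion gives
\[
  \Sigma=h^4\Bigl(\tfrac92a^2f''(1)-\tfrac94af'''(1)+\tfrac3{16}f''''(1)\Bigr)+o(h^4).
\]
For $f=f_\alpha$ and $a=(\alpha-2)/4$, the coefficient of $h^4$ is $\frac3{32}\alpha(2-\alpha)$. It is negative when $\alpha\notin[0,2]$.

(iii) For $x>2h>0$ let $\Delta=f(x+2h)-4f(x+h)+6f(x)-4f(x-h)+f(x-2h)$. The five matrices $(x\pm2h)I$ and $xI+2hU_j$, with weights $(3,3,-2,-2,-2)$, give $\Sigma=-6\Delta$. The three matrices $(x-2h)I$, $xI$, $(x+2h)I$, with weights $(1,-2,1)$, give $\Sigma=2\Delta$. Hence $\Delta=0$ for all $x$ and $h$, and so $f(x)=a_0+a_1x+a_2x^2+a_3x^3$. For three distinct scalar matrices $x_iI$ we now find $\Sigma=a_2m_1^2+\frac32a_3m_1m_2$, where $m_p=\sum_ic_ix_i^p$. The numbers $m_1$ and $m_2$ can be prescribed freely, so $a_3=0$.
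\end{proof}

When $f$ extends continuously to $0$, part (i) extends to noninvertible positive elements by continuity. In particular, any four density matrices embed isometrically in $\R^3$ under the quantum Jensen--Shannon metric.

\subsection{Symmetric cones}
Let $V$ be a Euclidean Jordan algebra with unit $e$, cone $\Omega$, trace $\tr$ and determinant $\det$; see~\cite{fk}. Define
\[
  \delta_\Omega^2(x,y):=\log\det\bigl(\tfrac{x+y}2\bigr)-\half\log\det x-\half\log\det y,\qquad x,y\in\Omega .
\]
The exceptional algebra has no representation by complex matrices. Nevertheless, optimizing over a single point reduces the problem to the matrix case.

\begin{theorem}\label{thm.cone}
The function $\delta_\Omega^2$ is $4$-Euclidean on every symmetric cone $\Omega$.
\end{theorem}
\begin{proof}
Fix $x_1,x_2,x_3\in\Omega$ and real weights with zero sum, which we may assume are all nonzero. Regard $g=\sum_{i,j}c_ic_j\delta_\Omega^2(x_i,x_j)$ as a function of $x_0$. Since $\det$ is monotone and homogeneous, $\delta_\Omega^2(x_0,x_j)-\delta_\Omega^2(x_0,e)$ is bounded in $x_0$. Thus $g=-2c_0^2\delta_\Omega^2(x_0,e)+O(1)$, which tends to $-\infty$ as $x_0$ leaves the compact subsets of $\Omega$. So $g$ attains its maximum.

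The quadratic representations act transitively on $\Omega$ and preserve $\delta_\Omega$, so we may assume that the maximum is at $x_0=e$. The gradient of $g$ vanishes there, which gives
\[
  \sum\nolimits_{j=1}^3c_j\bigl((e+x_j)^{-1}-\half e\bigr)=0 .
\]
Hence $x_3$ lies in the subalgebra $W$ generated by $e$, $x_1$ and $x_2$. By the Shirshov--Cohn theorem~\cite{hos}, a Jordan algebra generated by two elements and a unit is special. By the classification of Euclidean Jordan algebras, $W$ is then a direct sum of simple algebras, each of which embeds unitally in a space of complex Hermitian matrices. On each summand, $\tr$ is a positive multiple of the matrix trace, because associative symmetric bilinear forms on a simple Euclidean Jordan algebra are proportional~\cite[Ch.~III]{fk}. Since $\log\det=\tr\log$, the restriction of $\delta_\Omega^2$ to $W\cap\Omega$ is a positive combination of matrix S-Divergences. By Theorem~\ref{thm.main}, the maximum of $g$ is at most zero.
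\end{proof}

\section{Discussion and Future Work}
We have determined how many points of the S-Divergence metric always fit in Euclidean space. The answer is four, for matrices of every size $n\ge2$ and for every nonabelian tracial von Neumann algebra. The same answer holds for each nonquadratic Jensen divergence whose generator has an operator monotone derivative. Two facts special to four points drive the proof: four-point metrics are combinations of cuts, and four-term relations among elements and their inverses force commutation.

Some questions remain open.
\begin{itemize}
\item Finding the exact set of admissible exponents $\beta$ for five complex matrices, and for $m\ge6$ real matrices. We do not claim that Theorem~\ref{thm.beta}(ii) is sharp in these cases.
\item Characterizing all $f$ for which $J_f$ is $4$-Euclidean in every dimension.
\item Finding the least distortion with which any $m\ge5$ points of $(\pd_n,\ds)$ embed in Euclidean space.
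\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ap} C.~Anantharaman and S.~Popa, \emph{An Introduction to $\mathrm{II}_1$ Factors}, book manuscript.
\bibitem{berg} C.~Berg, J.~P.~R. Christensen, and P.~Ressel, \emph{Harmonic Analysis on Semigroups}, Springer, 1984.
\bibitem{bhatia97} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{brown} L.~G. Brown, \emph{Lidskii's theorem in the type II case}, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123, 1986, pp.~1--35.
\bibitem{deza} M.~M. Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.
\bibitem{fk} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Clarendon Press, 1994.
\bibitem{fh} C.~H. FitzGerald and R.~A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl., 61 (1977), pp.~633--642.
\bibitem{hs} U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand., 100 (2007), pp.~209--263.
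\bibitem{hos} H.~Hanche-Olsen and E.~St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, 1984.
\bibitem{harris} L.~A. Harris, \emph{Bounded symmetric homogeneous domains in infinite dimensional spaces}, in Lecture Notes in Math. 364, Springer, 1974, pp.~13--40.
\bibitem{sra16} S.~Sra, \emph{Positive definite matrices and the S-divergence}, Proc. Amer. Math. Soc., 144 (2016), pp.~2787--2797; arXiv:1110.1773.
\bibitem{sra21} S.~Sra, \emph{Metrics induced by Jensen--Shannon and related divergences on positive definite matrices}, Linear Algebra Appl., 616 (2021), pp.~125--138; arXiv:1911.02643.
\bibitem{srahua} S.~Sra, \emph{Positive definite functions of noncommuting contractions, Hua--Bellman matrices, and a new distance metric}, arXiv:2112.00056.
\bibitem{vir21} D.~Virosztek, \emph{The metric property of the quantum Jensen--Shannon divergence}, Adv. Math., 380 (2021), 107595; arXiv:1910.10447.
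\bibitem{vuong} T.~D. Vuong and H.~Osaka, \emph{Three-point trace positivity: Schatten norm compression and interpolating metrics}, arXiv:2610.11021, 2026.
\bibitem{zhang26} T.~Zhang, \emph{Metric properties: from $S$-divergence to quantum Jensen divergence}, arXiv:2602.08164, 2026.
\end{thebibliography}

\end{document}
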